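# A Schwarz lemma proof of Lipschitz regularity for inner-variational equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwaniec, Kovalev and Onninen proved that solutions of $h_{\bar z}=\mathcal H(z,h_z)$ with nonnegative Jacobian are locally Lipschitz when $\mathcal H$ is Hölder in $z$ and Lipschitz in $1/h_z$. We give a short elementary proof modelled on the Schwarz lemma: form a suitable difference quotient of $h$ and apply a maximum principle. It uses no singular integral estimates, no theory of quasiregular maps and no topological degree. It also improves the numerical coefficients in their gradient estimate and replaces Hölder continuity by the sharp Dini condition.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a domain and $d(z)=\operatorname{dist}(z,\partial\Omega)$. We write $|Dh|=|h_z|+|h_{\bar z}|$ for the operator norm of the differential and $J_h=|h_z|^2-|h_{\bar z}|^2$ for the Jacobian. The disc of radius $r$ about $0$ is $B_r$, and $|E|$ is the area of a set $E$.

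Fix $R\ge0$. Let $\mathcal H(z,\xi)$ be continuous for $z\in\Omega$ and $R<|\xi|\le\infty$. Suppose that, for some $0<\alpha\le1$,

$$|\mathcal H(z,\xi_1)-\mathcal H(z,\xi_2)|\le L\Big|\frac1{\xi_1}-\frac1{\xi_2}\Big|,\tag{1}$$

$$|\mathcal H|\le M,\qquad |\mathcal H(z_1,\xi)-\mathcal H(z_2,\xi)|\le M|z_1-z_2|^\alpha.\tag{2}$$

A *solution* is a map $h\in W^{1,2}_{\rm loc}(\Omega,\mathbb C)$ such that

$$h_{\bar z}=\mathcal H(z,h_z)\quad\text{a.e. on }\{|h_z|>R\}.\tag{3}$$

Such equations arise from inner variations of the Dirichlet energy and of neo-Hookean energies. The following is the main result of Iwaniec, Kovalev and Onninen [6, Theorems 1.2, 1.3 and 3.1].

**Theorem A.** *Assume (1) and (2).*

*(a) Every solution $h\in W^{1,2}(\Omega)$ with $J_h\ge0$ is locally Lipschitz, but need not be $C^1$. In particular this holds for maps $h\in W^{1,2}(\Omega)$ with $J_h\ge0$ whose Hopf product $h_z\overline{h_{\bar z}}$ is bounded and Hölder continuous.*

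*(b) There is a constant $\lambda_\circ=\lambda_\circ(\mathcal H)$ such that every solution $h\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ with $h_{\bar z}\in L^\infty(\Omega)$ is locally Lipschitz and satisfies*

$$|Dh(z)|\le\frac{3\operatorname{osc}_\Omega h}{\min\{d(z),1\}}+4\|h_{\bar z}\|_\infty+6\lambda_\circ\quad\text{a.e.}$$

*In particular $\limsup_{z\to\partial\Omega}d(z)|Dh(z)|\le3\operatorname{osc}_\Omega h$. This upper limit is $0$ if $h$ is continuous up to the boundary.*

Upper limits of $d\,|Dh|$ are taken outside a null set.

### Previous work

Cristina, Iwaniec, Kovalev and Onninen [2] had earlier proved Lipschitz continuity for a class of deformations with holomorphic Hopf product. The proof of Theorem A in [6] has three stages.

1. A family $F^\lambda=\lambda z+f^\lambda$ of solutions of the nonlinear equation is constructed. This uses a fixed point argument in a Besov space and the $L^p$ theory of the Beurling transform.
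2. For large $\lambda$, the maps $F^\lambda-h$ are shown to be quasiregular, hence open and discrete. A degree argument shows that they are injective on a smaller disc.
3. A second degree argument, in the variable $\lambda$, turns injectivity into a Lipschitz bound.

I know of no other proof of the full theorem. Recent work of Guerra and Tione [5] uses a variant of the same topological method. Lipschitz bounds for other problems have been obtained by iterating decay estimates for the gradient, for example by Chipot and Evans [1] and by De Philippis, Hirsch and Nahon [3].

### What is new

The main contribution is the proof. Without extra work it gives a stronger statement.

Call $\omega:(0,\infty)\to[0,\infty)$ a *Dini modulus* if $\omega(t)$ is nondecreasing, $\omega(t)/t$ is nonincreasing, and

$$I(r):=\int_0^r\frac{\omega(t)}t\,dt<\infty .$$

We replace (2) by

$$|\mathcal H|\le M,\qquad|\mathcal H(z_1,\xi)-\mathcal H(z_2,\xi)|\le\omega(|z_1-z_2|).\tag{2'}$$

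Condition (2) is the case $\omega(t)=Mt^\alpha$, for which $I(r)=Mr^\alpha/\alpha$.

**Theorem 1.** *Assume (1) and (2′) with a Dini modulus $\omega$, and fix $S>R$ with $S^2\ge8L$. Let $h$ be a solution with $|h_{\bar z}|\le N$ a.e. Then $h$ is locally Lipschitz. Moreover, for a.e. $a\in\Omega$ and all $0<r<d(a)$,*

$$|Dh(a)|\le\max_{|z-a|=r}\frac{|h(z)-h(a)|}{r}+2N+3M+S+48\,I(r).\tag{4}$$

For holomorphic $h$ we may take $\mathcal H=0$ and let $S\to0$. Then (4) is the derivative bound in the Schwarz lemma, so the coefficient $1$ of the first term is optimal.

**The idea.** Let $a=0$ and $h(0)=0$. The Schwarz lemma is proved by applying the maximum principle to $h(z)/z$. This is the slope $\lambda$ of the linear solution $\lambda z$ that agrees with $h$ at the point $z$. For equation (3) frozen at the origin, the linear solutions are $\lambda z+\mathcal H(0,\lambda)\bar z$. We therefore define a quotient $w(z)$ by

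$$h(z)=w(z)\,z+\mathcal H(0,w(z))\,\bar z .$$

The product rule shows that $w$ satisfies a distortion inequality wherever it is large. A maximum principle then bounds $w(0)=h_z(0)$. This replaces all three stages above, and no auxiliary differential equation has to be solved.

One idea is retained from [6]: inequality (9) below is a frozen-coefficient form of their observation that $F^\lambda-h$ is quasiregular. The maximum principle combines the usual truncation argument for Jacobians (see [7]) with the level-set method of De Giorgi and Stampacchia [8]. Distortion inequalities with an additive error are studied in [4]. No result from these works is assumed.

## 2. Standard facts

Besides the basic calculus of Sobolev functions, we use three textbook facts.

* **(F1)** If $u\in W^{1,2}_{\rm loc}$ and $\Phi$ is $k$-Lipschitz, then $\Phi\circ u\in W^{1,2}_{\rm loc}$ and $|D(\Phi\circ u)|\le k|Du|$ a.e.
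* **(F2)** (Stokes) If $u,v\in W^{1,2}_{\rm loc}(B_r,\mathbb C)$ agree outside a compact subset of $B_r$, then $\int(J_u-J_v)=0$.
* **(F3)** (Sobolev) If $v\in W^{1,1}(\mathbb C,\mathbb R)$ has compact support, then $\int v^2\le\frac14\big(\int|\nabla v|\big)^2$.

We also use the well-known fact that *a map $h\in W^{1,2}_{\rm loc}$ with bounded $h_{\bar z}$ is continuous and differentiable almost everywhere.* Here is a proof that avoids singular integrals.

Let $g\in W^{1,2}(B_{2\rho})$ have mean zero and bounded $g_{\bar z}$. Let $G$ be the convolution of $1_{B_{2\rho}}g_{\bar z}$ with $1/(\pi z)\in L^{4/3}_{\rm loc}$. By Hölder's inequality, $G$ is continuous and $|G|\le C\rho^{1/2}\|g_{\bar z}\|_{L^4(B_{2\rho})}$ on $B_{2\rho}$. By Weyl's lemma $g-G$ is holomorphic, so $g$ is continuous. The mean value property of $g-G$ and Poincaré's inequality for $g$ give

$$\operatorname{osc}_{B_\rho}g\le C\|Dg\|_{L^2(B_{2\rho})}+C\rho^{1/2}\|g_{\bar z}\|_{L^4(B_{2\rho})}.\tag{5}$$

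This estimate is unaffected by adding a constant to $g$. Apply it to $g(z)=h(a+z)-Dh(a)z$, where $a$ is an $L^2$-Lebesgue point of $Dh$. Since $g_{\bar z}$ is bounded, both terms on the right are $o(\rho)$. Hence $h$ is differentiable at $a$.

## 3. A maximum principle

Throughout, $f(z)=\omega(|z|)/|z|$.

**Lemma 2.** *Let $\omega$ be a Dini modulus and $K,m>0$. Let $w:\overline{B_r}\to\mathbb C$ be continuous and belong to $W^{1,2}_{\rm loc}(B_r\setminus\{0\})$. Suppose that $|w|<m$ on $\partial B_r$ and*

$$|Dw|^2\le KJ_w+f^2\quad\text{a.e. on }\{|w|>m\}.$$

*Then $|w(0)|\le m+6I(r)$.*

**Proof.** It suffices to show that $b-m\le6I(r)$ whenever $m<b<|w(0)|$.

Choose $0<\delta<r$ with $|w-w(0)|<|w(0)|-b$ on $B_\delta$. Take a smooth function $0\le\eta\le1$ that vanishes near $0$ and equals $1$ outside $B_\delta$. Replace $w$ by $w(0)+\eta\,(w-w(0))$. This changes $w$ only in $B_\delta$, where both the old and the new map have modulus greater than $b$. Now $w\in W^{1,2}_{\rm loc}(B_r)$, and the differential inequality still holds a.e. on $\{m<|w|\le b\}$.

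*Step 1: an estimate between two levels.* Let $m\le s<t\le b$ and $E=\{s<|w|\le t\}$. Consider the radial truncation $w^t=w\min\{1,t/|w|\}$. It equals $w$ where $|w|\le t$ and takes values in a circle elsewhere. Thus $J_{w^t}=1_{\{|w|\le t\}}J_w$ a.e. Since $w^t=w^s$ near $\partial B_r$, (F2) gives $\int_EJ_w=0$. Therefore

$$\int_E|Dw|^2\le\int_Ef^2 .$$

The function $v=|w^t|-|w^s|$ has compact support, equals $t-s$ on $\{|w|\ge t\}$, and satisfies $|\nabla v|\le1_E|Dw|$ a.e. By (F3) and the Cauchy–Schwarz inequality,

$$(t-s)^2\,\big|\{|w|\ge t\}\big|\le\frac14\Big(\int_E|Dw|\Big)^2\le\frac{|E|}4\int_Ef^2.\tag{6}$$

*Step 2: summing over levels.* For $j\ge0$ put $r_j=2^{-j}r$. Let $t_j$ be the least $t\in[m,b]$ with $|\{|w|>t\}|\le\pi r_j^2$, and let $t_j=b$ if there is no such $t$. Then $m=t_0\le t_1\le\cdots$, and $t_j=b$ as soon as $r_j<\delta$.

The sets $E_j=\{t_j<|w|\le t_{j+1}\}$ are disjoint, and $|E_j|\le\pi r_j^2$. If $t_j<t_{j+1}$, then $|\{|w|>t\}|>\pi r_{j+1}^2$ for all $t\in[m,t_{j+1})$, so $|\{|w|\ge t_{j+1}\}|\ge\pi r_j^2/4$. Hence (6) gives, for every $j$,

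$$(t_{j+1}-t_j)^2\le\int_{E_j}f^2 .$$

Put $\omega_j=\omega(r_j)$ and $\nu_j=\int_{E_j}\omega(|z|)|z|^{-2}$. We have $f^2\le\omega_j^2/r_j^2$ outside $B_{r_j}$, and $f^2\le\omega_j\,\omega(|z|)|z|^{-2}$ inside $B_{r_j}$. So

$$(t_{j+1}-t_j)^2\le\pi\omega_j^2+\omega_j\nu_j\le\big(2\omega_j+\tfrac14\nu_j\big)^2 .$$

Since $\omega(t)/t$ is nonincreasing, $\omega_j\le2\int_{r_{j+1}}^{r_j}\omega(t)\,dt/t$, and thus $\sum\omega_j\le2I(r)$. Since the $E_j$ are disjoint, $\sum\nu_j\le2\pi I(r)$. Consequently

$$b-m=\sum_j(t_{j+1}-t_j)\le\big(4+\tfrac\pi2\big)I(r)\le6I(r).\qquad\blacksquare$$

## 4. Proof of Theorem 1

By Section 2, $h$ is continuous. At almost every point $a$, the map $h$ is differentiable, $|h_{\bar z}(a)|\le N$, and (3) holds if $|h_z(a)|>R$. Fix such a point and a radius $0<r<d(a)$. Translate so that $a=0$ and $h(0)=0$.

If $|h_z(0)|<S$, then $|Dh(0)|\le S+N$ and (4) holds. So assume that $\xi_0:=h_z(0)$ satisfies $|\xi_0|\ge S$, and put

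$$m=\frac1r\max_{|z|=r}|h(z)|+S+2(N+M).$$

*Step 1: the quotient.* Freeze $\mathcal H$ at the origin and extend it by reflection:

$$H(\xi)=\begin{cases}\mathcal H(0,\xi),&|\xi|\ge S,\\ \mathcal H(0,S^2/\bar\xi),&|\xi|\le S.\end{cases}$$

By (1), $H$ is Lipschitz with constant $L/S^2\le\frac18$ on each of the two regions, and hence on $\mathbb C$. Also $|H|\le M$.

For $0<|z|\le r$ put $q(z)=h(z)/z$ and $e(z)=\bar z/z$. The map $\lambda\mapsto q(z)-e(z)H(\lambda)$ is a contraction of $\mathbb C$. Let $w(z)$ be its fixed point and let $\mu=H\circ w$. Then

$$w+e\,H(w)=q,\qquad\text{that is,}\qquad h=zw+\bar z\mu.\tag{7}$$

Subtracting the first identity at two points gives

$$\tfrac78|w(z_1)-w(z_2)|\le|q(z_1)-q(z_2)|+M|e(z_1)-e(z_2)|.$$

Hence $w$ is continuous on $\overline{B_r}\setminus\{0\}$. By the difference quotient characterization of Sobolev spaces, $w\in W^{1,2}_{\rm loc}(B_r\setminus\{0\})$. By (F1), the same holds for $\mu$, and $|D\mu|\le\frac18|Dw|$.

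Since $h$ is differentiable at $0$ and $h_{\bar z}(0)=H(\xi_0)$, we have $q=\xi_0+eH(\xi_0)+o(1)$ as $z\to0$. Subtracting this from (7) gives $\frac78|w-\xi_0|\le o(1)$. Thus $w$ extends continuously to $\overline{B_r}$, and

$$w(0)=h_z(0),\qquad |w|\le|q|+M<m\quad\text{on }\partial B_r.\tag{8}$$

*Step 2: the distortion inequality.* We claim that

$$|h_{\bar z}-\mu|\le\tfrac12|h_z-w|+\omega(|z|)\quad\text{a.e. on }\{|w|>m\}.\tag{9}$$

Where $|h_z|\ge S$, the equation (3) and condition (2′) give

$$|h_{\bar z}-\mu|\le|\mathcal H(z,h_z)-\mathcal H(0,h_z)|+|H(h_z)-H(w)|\le\omega(|z|)+\tfrac18|h_z-w|.$$

Where $|h_z|<S$ and $|w|>m$, we have

$$|h_{\bar z}-\mu|\le N+M\le\tfrac12(m-S)\le\tfrac12|h_z-w|.$$

This proves (9).

Now differentiate $h=zw+\bar z\mu$:

$$h_z-w=zw_z+\bar z\mu_z,\qquad h_{\bar z}-\mu=zw_{\bar z}+\bar z\mu_{\bar z}.$$

Insert these identities in (9) and divide by $|z|$. Almost everywhere on $\{|w|>m\}$ we obtain

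$$|w_{\bar z}|\le\tfrac12|w_z|+|D\mu|+f\le\tfrac12|w_z|+\tfrac18\big(|w_z|+|w_{\bar z}|\big)+f .$$

This rearranges to $|Dw|\le6(|w_z|-|w_{\bar z}|)+8f$. Multiply by $2|Dw|$ and use $16f|Dw|\le|Dw|^2+64f^2$ to get

$$|Dw|^2\le12J_w+(8f)^2\quad\text{a.e. on }\{|w|>m\}.\tag{10}$$

*Step 3: conclusion.* By (8) and (10), Lemma 2 applies with the modulus $8\omega$. It gives

$$|h_z(0)|=|w(0)|\le m+48I(r).$$

Adding $|h_{\bar z}(0)|=|H(\xi_0)|\le M$ proves (4). Since $h$ is continuous, (4) shows that $Dh\in L^\infty_{\rm loc}(\Omega)$. Hence $h$ is locally Lipschitz. $\blacksquare$

## 5. Deduction of Theorem A

Take $\omega(t)=Mt^\alpha$ and $S=R+1+\sqrt{8L}$.

**Part (a).** If $J_h\ge0$, then $|h_{\bar z}|\le R$ where $|h_z|\le R$. Elsewhere $|h_{\bar z}|\le M$ by (3). So Theorem 1 applies with $N=\max\{R,M\}$.

If $h_z\overline{h_{\bar z}}=\phi$ is bounded and Hölder continuous, then $h$ solves (3) with $\mathcal H(z,\xi)=\overline{\phi(z)}/\bar\xi$ and $R=1$. This $\mathcal H$ satisfies (1) and (2).

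The map $h(z)=4|\operatorname{Re}z|$ on the unit disc has $J_h=0$ and $h_z\overline{h_{\bar z}}=4$, and it is not $C^1$. An example with $J_h>0$, taken from [6], is $h=3z$ for $\operatorname{Im}z\ge0$ and $h=2z+\bar z$ for $\operatorname{Im}z<0$. It solves $h_{\bar z}=6/h_z-2$.

**Part (b).** Put $N=\|h_{\bar z}\|_\infty$ and $\Lambda=S+3M+48M/\alpha$. Letting $r\uparrow\min\{d(a),1\}$ in (4) gives

$$|Dh(a)|\le\frac{\operatorname{osc}_\Omega h}{\min\{d(a),1\}}+2\|h_{\bar z}\|_\infty+\Lambda\quad\text{a.e.}$$

This is the required estimate with $\lambda_\circ=\Lambda/6$, and with the coefficients $3$ and $4$ improved to $1$ and $2$. The first boundary assertion follows at once.

For the second, let $d=d(a)\le1$. Use (4) with $r=d/2$, and then (5) with $\rho=d/2$:

$$d\,|Dh(a)|\le2\operatorname{osc}_{a+B_{d/2}}h+(2N+\Lambda)d\le C\|Dh\|_{L^2(a+B_d)}+C(N+\Lambda)d .$$

Since $|Dh|^2\in L^1(\Omega)$, the right side tends to $0$ as $d\to0$, uniformly in $a$. So the upper limit is $0$, even without continuity up to the boundary. $\blacksquare$

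## 6. The Dini condition is sharp

The classical example for the $\bar\partial$ equation shows that Theorem 1 fails for every non-Dini modulus. Let $\omega$ have the two monotonicity properties, with $\omega(0+)=0$ and $\int_0^1\omega(t)\,dt/t=\infty$. Put

$$h(z)=z\int_{|z|}^1\frac{\omega(t)}t\,dt .$$

Then

$$h_{\bar z}=-\frac{z}{2\bar z}\,\omega(|z|),\qquad h_z=\int_{|z|}^1\frac{\omega(t)}t\,dt-\frac{\omega(|z|)}2 .$$

On a small disc about $0$ we have $h\in W^{1,2}$ and $J_h>0$, but $h$ is not Lipschitz.

This map solves (3) with $\mathcal H(z,\xi)=-\frac z{2\bar z}\omega(|z|)$ and $\mathcal H(0,\xi)=0$. That function is bounded and satisfies (1) with $L=0$. For $0<|z_1|\le|z_2|$ and $\tau=|z_1-z_2|>0$, the monotonicity properties of $\omega$ give

$$|\mathcal H(z_1,\xi)-\mathcal H(z_2,\xi)|\le\tfrac12\omega(\tau)+\omega(|z_1|)\min\{1,\tau/|z_1|\}\le\tfrac32\omega(\tau).$$

After multiplying $h$ and $\mathcal H$ by $\frac23$, condition (2′) holds with the given $\omega$.
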